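\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\begin{center}
{\large\bf The Least Neutrino Signal Allowed by the Positron Excess:\\
Cascade Events as a Model-Independent Test of Its Dark Matter Interpretation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neutrino tests of the dark matter interpretation of the positron excess have
so far fixed a mass, a final state and a halo profile. We derive a lower bound
on the neutrino signal that needs none of these. If a local $e^\pm$ flux
$\Phi_e$ comes from muon or tau decays, then the neutrino intensity above
energy $E$, averaged over the half of the sky facing the galactic center, is
at least $(R/c)\,b(E)\Phi_e(E)$. Here $R$ is the distance to the center and $b$
is the $e^\pm$ energy loss rate. The bound holds for any injection spectrum,
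polarization, homogeneous diffusion coefficient and spherical non-increasing
source profile. We also bound the second neutrino of each decay, and both
bounds are optimal. In an idealized detector, 0.7~Gt\,yr of cascade events
tests at $2\sigma$ every such explanation of the AMS-02 excess, and
1.9~Gt\,yr does so without an atmospheric flux model.
\end{abstract}

\section{Introduction}

Dark matter is still known only through its gravity, but if it decays or
annihilates it should contribute to the cosmic rays. The rising positron
fraction found by PAMELA~\cite{pamela} and the hard $e^\pm$ spectrum found by
Fermi~\cite{fermi} were widely discussed as such a contribution. AMS-02 has
since measured the positron excess up to 1~TeV~\cite{ams}, and its origin
remains unsettled.

Fits with dark matter favor final states containing muons or
taus~\cite{meade}. The simplest of these are strongly constrained by gamma
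rays~\cite{blanco} and by the microwave background~\cite{planck}. However, the
leptons may also emerge from chains of mediators~\cite{arkani,elor} or from
many dark species at once~\cite{dienes}. The possible spectra then form an
infinite family, which no list of benchmarks exhausts.

All of these models produce neutrinos~\cite{hisano}. Mandal, Buckley, Freese,
Spolyar and Murayama~\cite{mandal} pointed out the advantage of searching for
them with cascade events. They forecast that IceCube+DeepCore would exclude
decay to $\mu^+\mu^-$ at $2\sigma$ in three years, and decay to $\tau^+\tau^-$
and annihilation to $\mu^+\mu^-$ in one (see also Ref.~\cite{covi}). Their
forecast covers two-body final states and takes the atmospheric flux as known.
Its insensitivity to the halo, which comes from a wide field of
view~\cite{yuksel}, was checked by comparing two profiles.

IceCube has since searched the halo with DeepCore~\cite{ic16,ic23,ic26} and
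with the full array~\cite{ic18}. Recent limits also use the galactic emission
measured by IceCube~\cite{mk} and the Galactic Ridge data of
ANTARES~\cite{zuriaga}. Each of these results applies to chosen channels and
profiles. To our knowledge it has not been determined how faint the neutrino
signal can be for a given positron flux, and hence what exposure would make a
null result conclusive.

Here we determine that minimum exactly, for all $e^\pm$ made in muon or tau
decay in a spherical halo. This extends the test of Ref.~\cite{mandal} to all
masses, decay chains, polarizations and non-increasing profiles, for decay and
annihilation alike.

Several ingredients are known. The polarized decay spectra, and the equality
of the $e$ and $\nu_\mu$ spectra, are standard~\cite{lipari,kelner}. The idea
of inferring the source from the measured $e^\pm$ flux without a particle model
is due to Hamaguchi, Nakaji and Nakamura~\cite{hamaguchi}. Halo anisotropy is an
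old signature~\cite{dubovsky}, and reducing a monotone function to steps is
familiar from direct detection~\cite{fox}. The new elements are the comparison
of diffusion with line-of-sight integration in Eq.~(\ref{geom}), the spectral
inequality in Eq.~(\ref{comp}), and the optimal bound, Eq.~(\ref{main}), that
follows from them.

\section{Analysis}

Fluxes are summed over particles and antiparticles. We write $u=\cos\psi$,
where $\psi$ is the angle from the galactic center. Lengths are in units of
$R=8.2$~kpc unless a unit is shown. We make three assumptions.
\begin{enumerate}
\item[(i)] The $e^\pm$ that make up $\Phi_e$ come from decays
$\ell\to e\nu\bar\nu$ of relativistic muons or taus, treated at tree level. The
leptons may have any origin, including the decay of pions or of other taus.
\item[(ii)] The leptons are produced steadily and isotropically. At each energy
and helicity, the rate per volume is a non-increasing function of
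galactocentric radius $r$ that vanishes at infinity.
\item[(iii)] The $e^\pm$ diffuse with a coefficient $K(E)$ and lose energy at a
rate $b(E)$, both independent of position. They escape freely at the boundary of
a diffusion zone of any shape.
\end{enumerate}
A non-increasing function is a positive superposition of steps. By (ii), every
source is therefore a positive superposition of \emph{elementary sources}. Each
of these emits leptons of one energy $E_\ell$ and one helicity, at unit rate per
volume, inside a ball $r<a$. Our bound is linear in the source, so it is enough
to derive it for these.

\subsection{Neutrino and positron spectra}

In $\mu^-\to e^-\nu_\mu\bar\nu_e$ the squared amplitude is proportional to
\[
[(p_\mu-m_\mu s_\mu)\cdot p_{\bar\nu_e}]\,(p_e\cdot p_{\nu_\mu}),
\]
where $s_\mu$ is the spin vector. This is symmetric in $e$ and $\nu_\mu$, so
with $m_e$ neglected the two have the same spectrum for every polarization. We
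call this neutrino the \emph{twin} of the electron, and the $\bar\nu_e$ its
\emph{companion}. The same holds in $\tau^-\to e^-\nu_\tau\bar\nu_e$, where the
twin is the $\nu_\tau$.

Let $s(x)$ be the probability that the electron, or equally its twin, carries
more than a fraction $x$ of the lepton energy. Let $t(x)$ be the same
probability for the companion. Only the helicity affects these. Integrating the
standard spectra~\cite{lipari} gives
\begin{equation}
\begin{aligned}
s_L&=1-\tfrac43x+\tfrac13x^4, &\qquad t_L&=(1-x)^4,\\
s_R&=(1-x)^3(1+x), & t_R&=(1-x)^3(1+3x),
\end{aligned}
\label{spectra}
\end{equation}
for $x\le1$, and zero for $x>1$. The label $L$ means a left-handed $\ell^-$ or a
right-handed $\ell^+$.

For both helicities the companion obeys
\begin{equation}
t(x)\ \ge\ \int_0^1dz\,\kappa(z)\,s(x/z),\qquad \kappa(z)=6z(1-z),
\label{comp}
\end{equation}
with equality for $L$. To see this, take moments of the energy fractions for
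helicity $L$:
\begin{equation}
\langle x^p\rangle_e=\frac{4}{(p+1)(p+4)},\qquad
\langle x^p\rangle_{\bar\nu_e}=\frac{24}{(p+1)(p+2)(p+3)(p+4)}.
\end{equation}
Their ratio is $6/[(p+2)(p+3)]=\int_0^1 z^p\kappa\,dz$. Moments determine a
distribution on $[0,1]$, so equality holds for $L$. The inequality for $R$ then
follows from
\begin{equation}
t_R-t_L=4x(1-x)^3\ge0,\qquad s_L-s_R=\tfrac23x(1-x)^2(1+2x)\ge0 .
\end{equation}

For unpolarized leptons the two moments are $2(p+6)$ and $12$, each divided by
$(p+1)(p+3)(p+4)$. Their ratio is $6/(p+6)$, so in that case
Eq.~(\ref{comp}) is an equality with the harder kernel $\kappa(z)=6z^5$.

\subsection{Halo profile and propagation}

The $e^\pm$ density $n=4\pi\Phi_e/c$ satisfies
$K\nabla^2n+\partial_E(bn)+Q=0$, where $Q$ is the injection rate. At the Sun the
solution is~\cite{syrovatskii}
\begin{equation}
b(E)\,n(E)=\int_E^\infty dE'\int d^3y\;G_\sigma({\bf y})\,Q({\bf y},E'),
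\qquad \sigma^2=2\int_E^{E'}\frac{K}{b}\,dE''.
\label{green}
\end{equation}
Without boundaries, $G_\sigma$ is a normalized Gaussian centered on the Sun,
with variance $\sigma^2$ along each axis. An absorbing boundary can only lower
it. An elementary source therefore gives
\begin{equation}
b(E)\,n(E)\le p_a\,s(E/E_\ell),
\label{pos}
\end{equation}
where $p_a$ is the supremum over $\sigma$ of the Gaussian weight of the ball
$r<a$.

Clearly $p_a\le1$. For a ball that does not reach the Sun we need the stronger
statement
\begin{equation}
p_a\le a^3/2\qquad(a<1).
\label{pa}
\end{equation}
First let $a\le3/5$. At distance $d$ from the Sun the Gaussian is largest for
$\sigma^2=d^2/3$, where it equals $(3/2\pi e)^{3/2}d^{-3}<0.0737\,d^{-3}$. The
mean of $d^{-3}$ over the galactocentric sphere of radius $r$ is
$1/(1-r^2)\le25/16$. Hence
\[
p_a\le0.0737\times\tfrac{25}{16}\times\tfrac{4\pi}{3}\,a^3<0.49\,a^3 .
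\]
Next let $3/5\le a<1$. The Gaussian is isotropic, so $p_a$ cannot exceed the
fraction of the sky covered by the ball:
\[
p_a\le\frac{1-\sqrt{1-a^2}}{2}=\frac{a^3}{2\,(a+a\sqrt{1-a^2})}.
\]
The function $a+a\sqrt{1-a^2}$ is concave, and equals $1.08$ and $1$ at the ends
of this interval. It is thus at least 1 throughout, which proves
Eq.~(\ref{pa}).

The neutrino intensity is instead proportional to the length of the line of
sight inside the ball,
\begin{equation}
l_a(u)=\begin{cases}
u+\sqrt{a^2-1+u^2}, & a\ge1,\\
2\sqrt{a^2-1+u^2}\;\,\theta\big(u-\sqrt{1-a^2}\big), & a<1 .
\end{cases}
\end{equation}
In particular $l_1=2u\,\theta(u)$. We call a bounded angular weight $h(u)$
\emph{admissible} if, for $0\le u\le1$, it is non-negative, is non-decreasing,
and satisfies $h(u)+h(-u)\ge0$. Examples are the hemisphere $h=\theta(u)$ used
in Ref.~\cite{mandal}, any cone about the center, the front--back difference
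$h={\rm sign}\,u$, and the dipole $h=u$. For every admissible $h$ and every $a$,
\begin{equation}
\int_{-1}^1du\;h\,l_a\ \ge\ p_aH,\qquad H\equiv\int_0^1du\;2u\,h(u).
\label{geom}
\end{equation}

For $a\ge1$, the difference $l_a-l_1=\sqrt{a^2-1+u^2}-|u|$ is even and
non-negative. The left side is then at least $\int h\,l_1\,du=H\ge p_aH$.

For $a<1$, both $h$ and $l_a/2u$ are non-decreasing on $[0,1]$. We apply
Chebyshev's integral inequality with the probability measure $2u\,du$:
\begin{equation}
\int_0^1h\,l_a\,du\ \ge\ H\int_0^1l_a\,du\ \ge\ H\int_0^1u\,l_a\,du
=\tfrac23a^3H .
\end{equation}
Together with Eq.~(\ref{pa}), this proves Eq.~(\ref{geom}).

\subsection{The least neutrino signal}

Let $N_1(E,u)$ and $N_2(E,u)$ be the intensities of twins and companions with
energy above $E$, whatever flavor they have on arrival. Define
\begin{equation}
I_1(E)=\frac{R}{c}\,b(E)\,\Phi_e(E),\qquad
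I_2(E)=\int_0^1dz\,\kappa(z)\,I_1(E/z).
\label{Idef}
\end{equation}
Under assumptions (i)--(iii), for every $E$ and every admissible $h$,
\begin{equation}
\boxed{\ \int_{-1}^1du\;h(u)\,N_j(E,u)\ \ge\ H\,I_j(E),\qquad j=1,2.\ }
\label{main}
\end{equation}

Indeed, an elementary source has $N_1=(R/4\pi)\,l_a\,s$ and
$N_2=(R/4\pi)\,l_a\,t$, while Eq.~(\ref{pos}) says that
$I_1\le(R/4\pi)\,p_a\,s$. The case $j=1$ now follows from Eq.~(\ref{geom}). For
$j=2$, Eqs.~(\ref{geom}) and (\ref{comp}) give
\begin{equation}
\int h\,N_2\,du\ \ge\ H\int_0^1dz\,\kappa(z)\,\frac{R}{4\pi}\,p_a\,
s\Big(\frac{E}{zE_\ell}\Big)\ \ge\ H\,I_2(E).
\end{equation}
Summing over elementary sources completes the derivation. Extragalactic
neutrinos can only add to the left side, since $\int h\,du\ge0$.

The bound cannot be improved. Take leptons of helicity $L$, produced with
spectrum $M(E_\ell)$ in a uniform ball of radius $a>1$. Let $K\to0$, and then
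$a\to1$. In this limit Eqs.~(\ref{comp}), (\ref{pos}) and (\ref{geom}) are all
equalities, and
\begin{equation}
N_j(E,u)=2u\,\theta(u)\,I_j(E).
\label{least}
\end{equation}
To reproduce a prescribed flux, the electron injection spectrum must be
$g=-(4\pi/R)\,dI_1/dE$. By Eq.~(\ref{spectra}),
\begin{equation}
g(E)=\int_E^\infty dE_\ell\,\frac{4M(E_\ell)}{3E_\ell}
\Big(1-\frac{E^3}{E_\ell^3}\Big),
\quad\text{so}\quad
M(E)=\frac{E^4}{4}\frac{d}{dE}\Big(\frac{g'}{E^2}\Big).
\end{equation}
This $M$ is non-negative whenever $g$ is decreasing and convex, as it is for the
AMS-02 spectrum below. A single limiting source thus saturates
Eq.~(\ref{main}) for all energies and all admissible weights at once.

\subsection{Cascade signal and background}

The positron excess is described by the source term of the AMS-02
fit~\cite{ams}. Its central value is
\begin{equation}
\Phi_{e^+}=6.80\times10^{-5}\Big(\frac{E}{60\;{\rm GeV}}\Big)^{-2.58}
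e^{-\lambda\epsilon}\;\;{\rm m^{-2}\,s^{-1}\,sr^{-1}\,GeV^{-1}},
\label{amsfit}
\end{equation}
where $\epsilon=E/{\rm TeV}$ and $\lambda=1.23$. We take a charge-symmetric
source, $\Phi_e=2\Phi_{e^+}$, and the conventional loss rate $b=b_0E^2$ with
$b_0=10^{-16}\;{\rm GeV^{-1}s^{-1}}$. Since $R/c=8.44\times10^{11}$~s,
\begin{equation}
I_1=I_0\,\epsilon^{-0.58}e^{-\lambda\epsilon},\qquad
I_0=8.08\times10^{-10}\;{\rm cm^{-2}\,s^{-1}\,sr^{-1}}.
\label{I1}
\end{equation}
We use this only below 1~TeV and count no signal from $e^\pm$ flux beyond that
energy.

As in Ref.~\cite{mandal}, the detector is an isotropic calorimeter that rejects
atmospheric muons and charged-current $\nu_\mu$ events. We use
$\sigma_{\rm CC}=\sigma_1\epsilon$, with $\sigma_1=5\times10^{-36}\;{\rm cm^2}$
averaged over $\nu$ and $\bar\nu$, and $\sigma_{\rm NC}=\sigma_{\rm CC}/3$.
Unlike that work, we allow for missing energy. We model the visible fraction $x$
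as follows.
\begin{itemize}
\item Charged-current $\nu_e$ events have $x=1$.
\item Charged-current $\nu_\tau$ events are cascades with probability 0.826, and
then $x$ has density $2x$.
\item Neutral-current events have the parton-model density
$\frac34[1+(1-x)^2]$.
\end{itemize}

For the probabilities $(P_e,P_\tau)$ of arriving as $\nu_e$ or $\nu_\tau$ we
adopt $(0.18,0.37)$ for twins and $(0.55,0.23)$ for companions. These are near
the low end of the values given by oscillation fits~\cite{nufit}. A twin born as
$\nu_\tau$ has larger $P_e$ and $P_e+P_\tau$, and so yields more cascades.

Let $\sigma_{\rm CC}W_j(x)$ be the cross section for a cascade with visible
fraction at least $x$. Apart from the $\nu_e$ term at $x=1$, the densities are
$0.5+0.111x+0.25x^2$ for twins and $0.5-0.120x+0.25x^2$ for companions.
Integrating them gives
\begin{equation}
W_1(x)\ge0.18+0.63(1-x),\qquad W_2(x)\ge0.55+0.52(1-x).
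\label{W}
\end{equation}
For a visible-energy threshold $E_0$, the response
$A_j(E)=\sigma_{\rm CC}(E)\,W_j(E_0/E)$ vanishes below $E_0$ and is
non-decreasing. Integrating by parts and using Eq.~(\ref{main}), we find that
the weighted signal rate per nucleon satisfies
\begin{equation}
2\pi\sum_j\int dA_j(E)\int du\,h\,N_j\ \ge\ 2\pi H\,S,\qquad
S\equiv\sum_j\int I_j\,dA_j .
\label{rate}
\end{equation}
This step holds for any non-decreasing response.

We can bound $S$ in terms of the exponential integrals
$\cE_n(k)=\int_0^1x^{n-2}e^{-k/x}dx$. From Eq.~(\ref{I1}),
\begin{equation}
-\epsilon\,\frac{dI_1}{d\epsilon}
=I_0\,(0.58\,\epsilon^{-0.58}+1.23\,\epsilon^{0.42})\,e^{-\lambda\epsilon}
\ \ge\ 1.77\,I_0\,e^{-\lambda\epsilon},
\end{equation}
since the bracket has its minimum, 1.771, at $\epsilon=0.651$. We may therefore
replace $I_1$ by the smaller non-increasing function
$\tilde I=1.77\,I_0\,\cE_1(\lambda\epsilon)\,\theta(1-\epsilon)$. For
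$\epsilon<1$ it satisfies
\[
\int_\epsilon^\infty\epsilon'\,(-d\tilde I)
=\frac{1.77\,I_0}{\lambda}\,[\,e^{-\lambda\epsilon}-\cE_2(\lambda)\,].
\]
Set $\epsilon_0=E_0/{\rm TeV}$, $k=\lambda\epsilon_0$ and
$F(x)=[e^{-k/x}-\cE_2(\lambda)]\,\theta(x-\epsilon_0)$. Then Eq.~(\ref{W}) gives
$S\ge(1.77/\lambda)\,\sigma_1I_0\,\eta$, where
\begin{equation}
\eta=0.18F(1)+0.63\!\int_0^1\!F\,dx
+\int_0^1\!dz\,z\,\kappa(z)\Big[0.55F(z)+0.52\!\int_0^1\!F(zx)\,dx\Big].
\end{equation}
The factor $z$ accounts for the smaller cross section of the softer companion.

To evaluate $\eta$ we use
\begin{align*}
\int_0^1F(zx)\,dx&=\max\{\cE_2(k/z)-\cE_2(\lambda),\,0\}
\ \ge\ \cE_2(k/z)-\cE_2(\lambda),\\
F(z)&\ge e^{-k/z}-\cE_2(\lambda)
-[e^{-\lambda}-\cE_2(\lambda)]\,\theta(\epsilon_0-z).
\end{align*}
Writing $\cE_n$ for $\cE_n(k)$, we obtain
\begin{equation}
\eta\ge0.18\,e^{-k}+0.63\,\cE_2+C-(0.81+1.07\,\bar z)\,\cE_2(\lambda)-\Delta,
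\end{equation}
where $\bar z=\int_0^1 z\kappa\,dz$,
$\Delta=0.55\,[e^{-\lambda}-\cE_2(\lambda)]\int_0^{\epsilon_0}z\kappa\,dz$, and
\begin{equation}
C=\begin{cases}
3.3\,(\cE_4-\cE_5)+0.52\,(\cE_2-3\cE_4+2\cE_5), & \kappa=6z(1-z),\\
3.3\,\cE_8+0.52\,(\cE_2-\cE_8), & \kappa=6z^5 .
\end{cases}
\end{equation}
We choose $k=0.4$, that is $E_0=325$~GeV. Then $\cE_2=0.3894$, $\cE_4=0.1891$,
$\cE_5=0.1487$ and $\cE_8=0.0898$, while $\cE_2(\lambda)=0.1065$. This gives
\begin{equation}
\begin{aligned}
\eta&\ge0.366+0.195-0.143-0.005=0.413 &&\text{(any polarization)},\\
\eta&\ge0.366+0.452-0.184-0.000=0.634 &&\text{(unpolarized)},
\end{aligned}
\end{equation}
and $S\ge5.81\times10^{-45}\,\eta\;{\rm s^{-1}sr^{-1}}$.

For the background we approximate the direction-averaged atmospheric
flux~\cite{honda} by
$E^2\Phi_{\nu_\mu}=4\times10^{-5}\,\epsilon^{-1.3}\;
{\rm GeV\,cm^{-2}s^{-1}sr^{-1}}$. We take $\Phi_{\nu_e}=\Phi_{\nu_\mu}/20$, the
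ratio quoted in Ref.~\cite{mandal}. Neutral-current events have
$\langle x^{1.3}\rangle=0.372$, so the cascade rate per nucleon above threshold
is
\begin{equation}
B=\Big(0.05+\frac{1.05\times0.372}{3}\Big)\frac{2\times10^{-43}}{1.3}\,
\epsilon_0^{-1.3}\;{\rm s^{-1}sr^{-1}}
=1.19\times10^{-43}\;{\rm s^{-1}sr^{-1}}.
\end{equation}
Over the whole sky this is $2.85\times10^4$ events per Gt\,yr. The ratio $S/B$
is at least 2.01\% for any polarization and 3.08\% for unpolarized leptons.

We consider two tests on a sample of $N$ cascades. The \emph{hemisphere test} is
that of Ref.~\cite{mandal}, which compares the count at $u>0$ with a known
background. The \emph{dipole test} sums $\hat{\bf n}\cdot{\bf e}$ over events.
Here $\hat{\bf n}$ is the reconstructed direction, and ${\bf e}$ points to the
celestial equator at the right ascension of the galactic center. Any background
uniform in right ascension contributes zero to the mean of this sum, so no flux
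model is needed. For an isotropic sample the variance is $N/3$.

Equation~(\ref{rate}), with $H=1$ and $H=2/3$ respectively, bounds the expected
significances:
\begin{equation}
Z_{\rm hem}\ge\frac SB\sqrt{\frac N2},\qquad
Z_{\rm dip}\ge\beta\cos\delta_{\rm GC}\,\frac SB\sqrt{\frac N3}.
\label{Z}
\end{equation}
Here $\delta_{\rm GC}=-29^\circ$ is the declination of the center, and $\beta$
is the mean cosine of the pointing error. We take $\beta=0.85$, which
corresponds to about $30^\circ$. DeepCore has reached a median of about
$20^\circ$ for hard spectra~\cite{ic23}.

\subsection{Specific halo profiles}

To compare with Ref.~\cite{mandal}, suppose that the source has a known profile
$q(r)$, normalized to $q(1)=1$. Let $q_*$ be the largest value of
$\int G_\sigma\,q\,d^3y$ that occurs in Eq.~(\ref{green}). The argument above
then multiplies $S$ by a factor $\gamma$, equal to $J/q_*$ for the hemisphere and
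$\bar q/q_*$ for the dipole. Integrating $l_a$ over $u$ and superposing balls
gives
\begin{equation}
\bar q=3\int_0^1q\,r^2dr,\qquad
J=\int_0^1q\,2r\artanh r\,dr+\int_1^\infty q\,r\artanh(1/r)\,dr .
\end{equation}

For an NFW halo~\cite{nfw} with scale radius 20~kpc,
$q=[r^{-1}(1.41)^2/(1+0.41r)^2]^m$, with $m=1$ for decay and $m=2$ for
annihilation. The two kernels in $J$ exceed $2r^2$ and $1$. On the remainders we
use $q\ge r^{-m}$ for $r<1$ and $q\ge r^{-3m}$ for $r>1$. Thus
$J\ge\frac23\bar q+\int_1^\infty q\,dr+c_m$, with $c_1=3\ln2-\frac32$ and
$c_2=\frac{\pi^2}{4}-\frac{28}{15}$. The other integrals are elementary:
\begin{equation}
\begin{aligned}
m=1:&\quad \bar q=1.87,\quad J\ge1.249+1.046+0.579>2.87,\\
m=2:&\quad \bar q=6.20,\quad J\ge4.134+0.402+0.601>5.13 .
\end{aligned}
\end{equation}

The value of $q_*$ depends on the diffusion, and we only estimate it. Above
325~GeV a typical range is $\sigma\lesssim2$~kpc. The expansion
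$q_*\simeq1+\frac12\sigma^2\nabla^2q$ then gives 1.015 for decay and 1.18 for
annihilation. We adopt 1.02 and 1.25 to allow for higher orders. This estimate
does not enter the general bound.

The dipole bound also survives flattening. Suppose that the source is
stratified on similar oblate spheroids of axis ratio $f$, with the Sun in the
equatorial plane. The net neutrino current obeys the same inverse-square law as
gravity. For a uniform spheroid of equatorial radius $a$ it is proportional
to~\cite{chandra}
\[
fa^3\int_{\max(0,\,1-a^2)}^\infty\frac{dv}{(a^2+v)^2\sqrt{f^2a^2+v}},
\]
which is at least $f$ times its value for the sphere. The spheroid lies inside
that sphere, so Eq.~(\ref{pos}) still holds. The bound on $Z_{\rm dip}$
therefore weakens by at most the factor $f$.

\section{Results}

The general result is Eq.~(\ref{main}). For the AMS-02 excess it requires at
least $6.5\times10^{-10}\;{\rm cm^{-2}s^{-1}sr^{-1}}$ of neutrinos above
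500~GeV from the twins alone, averaged over the hemisphere facing the center.
That hemisphere must also outshine the opposite one by at least the same
amount. The exposures at which Eq.~(\ref{Z}) reaches $2\sigma$ are given in
Table~\ref{tab}.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccc|ccc}
 & \multicolumn{3}{c|}{Hemisphere test} & \multicolumn{3}{c}{Dipole test}\\
Source profile & $\gamma$ & any pol. & unpol. & $\gamma$ & any pol. & unpol.\\
\hline
NFW, decay         & 2.8 & 0.089 & 0.038 & 1.8 & 0.58  & 0.25\\
NFW, annihilation  & 4.1 & 0.041 & 0.018 & 4.9 & 0.079 & 0.033\\
Any non-increasing & 1   & 0.70  & 0.30  & 1   & 1.9   & 0.80
\end{tabular}
\caption{Exposure in Gt\,yr (effective mass after event selection, times
livetime) sufficient for an expected significance of $2\sigma$. Each entry
covers all masses and decay chains that reproduce Eq.~(\ref{amsfit}) between
325~GeV and 1~TeV through muon or tau decays.}
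\label{tab}
\end{table}

For decays, consider first the setting of Ref.~\cite{mandal}: an NFW halo, the
hemisphere test, and $0.02\;{\rm km^3}$ of ice, or 0.018~Gt. There, 2.1 years
suffice for \emph{every} source of unpolarized muons, whatever the mass and
however many mediators intervene. The earlier forecast was three years for
$\mu^+\mu^-$ alone. The two numbers use different $e^\pm$ data and background
treatments, so the substantial gain is in the range of models covered.

Allowing any polarization, and so also pions and taus, raises the time to 4.9
years. For $\tau^+\tau^-$ in particular a dedicated calculation does better,
because we count only the two neutrinos born with each $e^\pm$.

For annihilation in the same setting, 1.0 year covers all sources of unpolarized
muons, and 2.3 years covers any polarization.

The last row of the table needs no halo model and no diffusion coefficient, and
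does not distinguish decay from annihilation. It also covers velocity-dependent
cross sections, provided the rate falls outward. An exposure of 0.70~Gt\,yr
tests this entire class if the background is known. The dipole test removes that
condition at 1.9~Gt\,yr, or about $5.4\times10^4$ cascades above 325~GeV. The
cascade sample with which IceCube observed the galactic plane~\cite{icgp} has
about $6\times10^4$ events. Its threshold is higher and it contains other
backgrounds, so we do not claim that it already suffices.

These exposures are forecasts for the stated detector model, and we have not
derived a limit from neutrino data. They use central values and scale as
$B/(b_0\Phi_e)^2$. For example, lowering $b_0$ by a third multiplies them by
2.25. Neutrinos from cosmic-ray interactions in the disk also produce an excess
toward the center. Ignoring them keeps an exclusion conservative, but they would
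have to be subtracted to reach the full sensitivity or to claim a detection.
Finally, the bound does not cover directly produced $e^+e^-$ pairs, a nearby
clump, or a thin dark disk~\cite{belotsky}.

\section{Conclusion}

If the positron excess comes from muons or taus produced in a spherical halo
whose emission falls outward, the measured flux fixes a smallest possible
neutrino signal. No choice of mass, decay chain, polarization, profile or
homogeneous diffusion coefficient can go below it, and one limiting source
attains it. A counting search with an admissible angular weight and a
non-decreasing response therefore excludes the whole class once it excludes the
single signal in Eq.~(\ref{least}). In an idealized cascade detector this takes
0.7~Gt\,yr with a known background and 1.9~Gt\,yr without one.

Two steps would take this further. The first is to fold Eq.~(\ref{least}) with
the measured response of the IceCube and KM3NeT shower samples, which would
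bound the fraction of the positron excess that such sources can supply. The
second is to find the optimal constant when diffusion is anisotropic or varies
with position. Only the estimate of $p_a$ would have to change.

\end{document}
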